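\documentclass{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\indic}[1]{\mathbf{1}_{#1}}
\newcommand{\Xmax}{X^*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{Lookback Prophet Inequalities via Block Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a lookback prophet inequality, a decision-maker who rejected a value $x$ can still collect $D_j(x)$ from it $j$ steps later. Benomar, Baudry and Perchet proved that the best competitive ratio is governed by the limit $D_\infty$ of the functions $D_j$, and then related it to the single parameter $\gamma=\inf_{x>0}D_\infty(x)/x$. They analyze the adversarial order, random order and IID models separately, and the IID case takes several pages of concentration estimates and loses an additive $O(n^{-1/3})$ term. We give one short proof for the three models. It replaces each observation by a block of observations with the same maximum, and compares the two rewards realization by realization. No concentration inequality is needed, and the IID error term disappears. The passage from $D_\infty$ to $\gamma$ then follows from one pointwise bound.
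\end{abstract}

\section{Introduction}

Prophet inequalities measure the cost of making decisions online \citep{krengel1977}. A decision-maker inspects independent random values one at a time, keeps one of them, and is compared with a prophet who always takes the largest. In the classical problem, a value that has been passed over is lost. In many applications, it only depreciates.

A recruiter, for example, can call back a candidate turned down earlier, but the longer the delay, the more costly the offer will have to be. \citet{benomar2024} introduced lookback prophet inequalities to describe such situations. Their main result is a reduction, which shows that worst-case guarantees depend only on what can be recovered after a very long delay. The purpose of this paper is to give a simpler proof of that reduction.

\subsection{Formal problem and notation}

We work in the model of \citet{benomar2024}.

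\begin{definition}[Decay functions]
Set $D_0(x)=x$. A sequence $\D=(D_j)_{j\ge1}$ of non-decreasing functions on $[0,\infty)$ is a sequence of decay functions if $0\le D_{j+1}\le D_j$ for all $j\ge0$. We write
\[
D_\infty(x)=\lim_{j\to\infty}D_j(x)\;,\qquad
\gamma_\D=\inf_{x>0}\frac{D_\infty(x)}{x}=\inf_{x>0}\inf_{j\ge1}\frac{D_j(x)}{x}\;.
\]
\end{definition}

\paragraph{The $\D$-prophet inequality.}
An instance $I=(F_1,\ldots,F_n)$ is a list of distributions on $[0,\infty)$ with finite means, not all equal to the point mass $\delta_0$. We identify a distribution with its cumulative distribution function. One value is drawn independently from each $F_i$. We denote these values by $X_1,\ldots,X_n$ \emph{in the order in which they are observed}, and set $\OPT(I)=\Xmax=\max_i X_i$. An algorithm $\ALG$ knows $I$, chooses online a stopping time $\tau\in[n+1]$, and receives
\[
\ALG^\D(I)=\max_{i\le\min(\tau,n)}D_{\tau-i}(X_i)\;.
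\]
Replacing $\tau$ by $\min(\tau,n)$ never lowers this reward, so we assume $\tau\le n$ in all proofs of upper bounds. If all the $D_j$, $j\geq 1$, equal one function $D$, we use the superscript $D$. The reward is then $\max\{X_\tau,\max_{i<\tau}D(X_i)\}$, an empty maximum being $0$. The superscript $\gamma$ stands for $D(x)=\gamma x$, and $\gamma=0$ is the classical problem.

\paragraph{Observation order.}
In the \emph{adversarial order} model, $X_k$ is drawn from $F_k$. In the \emph{random order} model, it is drawn from $F_{\pi(k)}$ for a uniformly random permutation $\pi$; our proofs apply whether or not $\pi(k)$ is revealed with $X_k$. In the \emph{IID} model, only instances with $F_1=\dots=F_n$ are allowed.

\paragraph{Competitive ratio.}
Once an order model is fixed, we define
\[
\CR^\D(\ALG)=\inf_I\frac{\E[\ALG^\D(I)]}{\E[\OPT(I)]}\;,\qquad
V^\D(I)=\sup_\A\E[\A^\D(I)]\;,
\]
where $I$ ranges over instances of every size and $\A$ over online algorithms. Algorithms may be randomized. This does not change $V^\D(I)$, as one sees by conditioning on the random seed. Since an algorithm can follow a nearly optimal rule on each instance, the best competitive ratio is
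\begin{equation}\label{eq:best}
\CR_*^\D:=\sup_\ALG\CR^\D(\ALG)=\inf_I\frac{V^\D(I)}{\E[\OPT(I)]}\;.
\end{equation}

\subsection{Contributions}

The reduction of \citet{benomar2024} consists of a theorem that replaces $\D$ by $D_\infty$ (their Theorem~2.1 and its corollary), and of two propositions that compare $D_\infty$ with $x\mapsto\gamma_\D x$ (their Propositions~3.2 and~3.3). We prove all four statements from first principles, under the same numbers.

Most of the length of the original proof, which is the only one we know of, lies in the IID case of the theorem. There, the samples are diluted among zeros, and their number becomes binomial. Four auxiliary lemmas are then needed, to control the growth of the expected maximum with the sample size, the binomial tails, a weighted second moment, and the spacings given the number of samples. We use a coupling that preserves the prophet's reward exactly, so none of these estimates is required. A deterministic inequality (Lemma~\ref{lem:blocks}) replaces the three separate analyses of the algorithm's reward, and the only probability estimate left is a union bound. The conclusion is also stronger: the $O(n^{-1/3})$ term is removed, and the corollary extends to the IID model.

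We deduce both propositions from one bound on the rescaled function $D_\infty$ (Lemma~\ref{lem:scale}), without studying the structure of optimal algorithms.

\subsection{Related work}

\paragraph{Prophet inequalities.}
The optimal classical ratio in adversarial order is $1/2$ \citep{krengel1977,krengel1978}, and a single threshold attains it \citep{samuel1984}. For IID values, it is approximately $0.745$ \citep{hill1982,kertz1986,correa2021}. The random order model was introduced by \citet{esfandiari2017}.

\paragraph{Splitting a random variable.}
Writing a sample of $F$ as the maximum of $m$ independent samples of $F^{1/m}$ is a known device. \citet[Section~3]{liu2020} observe that, in the classical IID problem, it preserves the prophet's value and cannot help the decision-maker. \citet{harb2023} develops it into a general method called sharding.

The argument closest to ours is due to \citet{marshall2020}. They study IID values with a sliding window, which corresponds to $D_j(x)=x\indic{j<w}$, and show that windows of size $o(n)$ do not improve the ratio. They also split samples into batches. In their Section~5.2, they simulate a window algorithm by a batch algorithm on the event that every batch ends with $w$ zeros, for the hard distributions of \citet{hill1982}. Our IID argument follows the same plan. We ask instead that the values just before a block be at most the maximum of that block. This condition holds with high probability by symmetry alone, for every distribution, and it suffices for arbitrary decay functions.

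\paragraph{Revisiting earlier decisions.}
Irrevocability can also be relaxed by keeping several candidates \citep{assaf2000} or by paying to cancel a choice \citep{ekbatani2024}. For the lookback model, we retain several ideas of \citet{benomar2024}: simulating the algorithm on a longer instance, padding with zeros in the adversarial and random order models, passing to $D_\infty$ by dominated convergence, and rescaling to a point where $D_\infty(x)/x$ is nearly minimal.

\section{From the $\D$-prophet to the $D_\infty$-prophet inequality}

The function $D_\infty$ is non-decreasing and satisfies $0\le D_\infty\le D_j$ for all $j$. Hence any algorithm earns at least as much under $\D$ as under $D_\infty$. The main theorem is a converse in the worst case.

\begin{theorem}\label{thm:main}
Let $\D$ be a sequence of decay functions. In each of the adversarial order, random order and IID models, every algorithm $\ALG$ and every instance $I$ satisfy
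\[
\CR^\D(\ALG)\le\sup_\A\frac{\E[\A^{D_\infty}(I)]}{\E[\OPT(I)]}\;.
\]
\end{theorem}

As there is no error term, the following consequence holds in the IID model as well.

\begin{corollary}\label{cor:main}
In each of the three models, $\CR_*^\D=\CR_*^{D_\infty}$. If an algorithm $\bar\A$ has the best competitive ratio for $D_\infty$, then it has the best competitive ratio for $\D$, and $\CR^\D(\bar\A)=\CR^{D_\infty}(\bar\A)$.
\end{corollary}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

We turn $\ALG$ into an algorithm $\A$ for $I$. On seeing $X_k$, the algorithm $\A$ generates a block of values with maximum $X_k$ and shows them to $\ALG$. It stops if $\ALG$ stops within that block. In the adversarial and random order models, the block consists of $X_k$ and zeros. In the IID model, it consists of $m$ samples of $F^{1/m}$ conditioned to have maximum $X_k$. In each case, $\ALG$ faces a valid instance of the same model, with the same maximum as $I$.

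Fix a delay $\ell$. With high probability when the blocks are long, for every $k$, the $\ell$ values preceding block $k$ are at most $X_k$. If $\ALG$ then stops in block $k$, a recent value brings it at most $X_k$, and an older value from block $i$ brings it at most $D_\ell(X_i)$. Up to the difference between $D_\ell$ and $D_\infty$, the algorithm $\A$ can collect each of these amounts. The complete proof is in Appendix~\ref{app:main}.

\section{From the $D_\infty$-prophet to the $\gamma_\D$-prophet inequality}

In this section, $\gamma=\gamma_\D$ and the order model is any of the three. For $c>0$, define
\[
H_c(x)=\begin{cases}\min\{x,\gamma c\}&\text{if }x\le c\;,\\ x&\text{if }x>c\;.\end{cases}
\]
This is the largest decay function taking the value $\gamma c$ at $c$. After a suitable change of units, $D_\infty$ lies almost entirely below it, which gives the next lemma.

\begin{lemma}\label{lem:scale}
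For every instance $I$ and every $c>0$, we have $\CR_*^{D_\infty}\le V^{H_c}(I)/\E[\OPT(I)]$.
\end{lemma}

The two propositions below correspond to the choices $c\to\infty$ and $c=a$. All three statements are proved in Appendix~\ref{app:gamma}.

\begin{proposition}\label{prop:zero}
If $\gamma=0$, then $\CR^{D_\infty}(\ALG)\le\sup_\A\CR^0(\A)$ for every algorithm $\ALG$.
\end{proposition}

\begin{proposition}\label{prop:three}
Let $0<a<b$, and let $I$ be an instance whose distributions are supported in $\{0,a,b\}$. Then every algorithm $\ALG$ satisfies
\[
\CR^{D_\infty}(\ALG)\le\sup_\A\frac{\E[\A^\gamma(I)]}{\E[\OPT(I)]}\;.
\]
\end{proposition}

\paragraph{Implication.}
Since $D_j(x)\ge\gamma x$, guarantees for the $\gamma$-prophet inequality hold under $\D$. Conversely, by Corollary~\ref{cor:main}, both propositions remain true with $\CR^\D(\ALG)$ on the left. Thus a hard instance for the $\gamma$-prophet inequality with values in $\{0,a,b\}$ yields the same upper bound under $\D$, whatever its size, and lookback leaves the classical ratio unchanged when $\gamma_\D=0$.

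\section{The $\gamma$-prophet inequality in adversarial order}

To illustrate the full reduction, we recover the exact ratio found by \citet{benomar2024}. Appendix~\ref{app:adv} gives a proof, using their threshold and essentially their hard instance.

\begin{theorem}\label{thm:adv}
In the adversarial order model, $\CR_*^\D=\frac1{2-\gamma_\D}$ for every sequence $\D$ of decay functions. A single-threshold algorithm with random tie-breaking attains this ratio.
\end{theorem}

\section{Conclusion}

In all three order models, an instance can be stretched in time without changing its maximum, and the stretched instance can be generated online from the original one. This is enough to replace any sequence of decay functions by its limit, with no loss in the best competitive ratio.

\subsection*{Limitations and future work}

\paragraph{Dependence on $\gamma_\D$.}
Our results give $\CR_*^{\gamma}\le\CR_*^\D\le\CR_*^{H_1}$ for $\gamma=\gamma_\D$. Both $x\mapsto\gamma x$ and $H_1$ have parameter $\gamma$, so the best ratio is a function of $\gamma_\D$ alone exactly when these two bounds coincide. They do in adversarial order, and in every model for $\gamma\in\{0,1\}$. Like \citet{benomar2024}, we leave the other cases open.

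\paragraph{Random decay functions.}
Theorem~\ref{thm:main}, like the original statement, concerns deterministic decay functions. \citet{benomar2024} also outline an extension to random ones. We do not treat it here, since Lemma~\ref{lem:blocks} uses monotonicity for each realization.

\begin{thebibliography}{99}

\bibitem[Assaf and Samuel-Cahn(2000)]{assaf2000}
D.~Assaf and E.~Samuel-Cahn.
Simple ratio prophet inequalities for a mortal with multiple choices.
\emph{Journal of Applied Probability}, 37(4), 2000.

\bibitem[Benomar et~al.(2024)]{benomar2024}
Z.~Benomar, D.~Baudry, and V.~Perchet.
Lookback prophet inequalities.
In \emph{Advances in Neural Information Processing Systems 37}, 2024. arXiv:2406.06805.

\bibitem[Correa et~al.(2021)]{correa2021}
J.~Correa, P.~Foncea, R.~Hoeksma, T.~Oosterwijk, and T.~Vredeveld.
Posted price mechanisms and optimal threshold strategies for random arrivals.
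\emph{Mathematics of Operations Research}, 46(4), 2021.

\bibitem[Ekbatani et~al.(2024)]{ekbatani2024}
F.~Ekbatani, R.~Niazadeh, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities with cancellation costs.
In \emph{ACM Symposium on Theory of Computing}, 2024.

\bibitem[Esfandiari et~al.(2017)]{esfandiari2017}
H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh.
Prophet secretary.
\emph{SIAM Journal on Discrete Mathematics}, 31(3), 2017.

\bibitem[Harb(2023)]{harb2023}
E.~Harb.
New prophet inequalities via Poissonization and sharding.
arXiv:2307.00971, 2023.

\bibitem[Hill and Kertz(1982)]{hill1982}
T.~P. Hill and R.~P. Kertz.
Comparisons of stop rule and supremum expectations of i.i.d.\ random variables.
\emph{The Annals of Probability}, 10(2), 1982.

\bibitem[Kertz(1986)]{kertz1986}
R.~P. Kertz.
Stop rule and supremum expectations of i.i.d.\ random variables: a complete comparison by conjugate duality.
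\emph{Journal of Multivariate Analysis}, 19(1), 1986.

\bibitem[Krengel and Sucheston(1977)]{krengel1977}
U.~Krengel and L.~Sucheston.
Semiamarts and finite values.
\emph{Bulletin of the American Mathematical Society}, 83(4), 1977.

\bibitem[Krengel and Sucheston(1978)]{krengel1978}
U.~Krengel and L.~Sucheston.
On semiamarts, amarts, and processes with finite value.
In \emph{Probability on Banach Spaces}. Dekker, 1978.

\bibitem[Liu et~al.(2020)]{liu2020}
A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider, and B.~Sivan.
Variable decomposition for prophet inequalities and optimal ordering.
arXiv:2004.10163, 2020.

\bibitem[Marshall et~al.(2020)]{marshall2020}
W.~Marshall, N.~Miranda, and A.~Zuo.
Windowed prophet inequalities.
arXiv:2011.14929, 2020.

\bibitem[Samuel-Cahn(1984)]{samuel1984}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative random variables.
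\emph{The Annals of Probability}, 12(4), 1984.

\end{thebibliography}

\appendix

\section{From the $\D$-prophet to the $D_\infty$-prophet inequality}\label{app:main}

We deduce the corollary from the theorem, and then prove the theorem using two lemmas.

\subsection{Proof of Corollary \ref{cor:main}}

\begin{proof}
Theorem~\ref{thm:main} and \eqref{eq:best} give $\CR_*^\D\le\CR_*^{D_\infty}$. Since $D_\infty\le D_j$, every algorithm $\A$ satisfies
\[
\CR^{D_\infty}(\A)\le\CR^\D(\A)\le\CR_*^\D\le\CR_*^{D_\infty}\;.
\]
Taking the supremum over $\A$ proves the first claim. For $\A=\bar\A$, the two ends are equal, which proves the second.
\end{proof}

\subsection{Auxiliary lemmas}

Consider non-negative numbers $y_1,\ldots,y_N$, cut into $n$ consecutive non-empty blocks with maxima $x_1,\ldots,x_n$. We call the blocks \emph{$\ell$-separated} if, for every $k\ge2$, each value located at most $\ell$ positions before the start of block $k$ is at most $x_k$.

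\begin{lemma}\label{lem:blocks}
If the blocks are $\ell$-separated and position $t$ lies in block $k$, then
\[
\max_{s\le t}D_{t-s}(y_s)\le\max\Big\{x_k,\max_{i<k}D_\infty(x_i)\Big\}+\sum_{i=1}^n(D_\ell-D_\infty)(x_i)\;.
\]
\end{lemma}

\begin{proof}
Let $s\le t$. If $s$ lies in block $k$ or at most $\ell$ positions before it, then $D_{t-s}(y_s)\le y_s\le x_k$. Otherwise, $s$ lies in a block $i<k$ and $t-s>\ell$, so
\[
D_{t-s}(y_s)\le D_\ell(x_i)=D_\infty(x_i)+(D_\ell-D_\infty)(x_i)\;.
\]
The claim follows because all the terms of the sum are non-negative.
\end{proof}

The next lemma is the only step that depends on the order model.

\begin{lemma}\label{lem:stretch}
Let $I$ be an instance of size $n$ in one of the three models, and let $m\ge\ell\ge1$ be integers. There are an instance $J$ of the same model and a randomized online procedure which, on observing $X_k$, outputs a block with maximum $X_k$ almost surely, such that
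\begin{enumerate}[label=(\roman*)]
\item the concatenation of the $n$ blocks is distributed as the sequence of observations of $J$,
\item the blocks are $\ell$-separated with probability at least $1-n^2\ell/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give the construction in each model.

\medskip\noindent\textbf{Adversarial order.}
Obtain $J$ by inserting $m$ copies of $\delta_0$ after each $F_k$. Block $k$ is $X_k$ followed by $m$ zeros. Then (i) holds, and the blocks are always $\ell$-separated.

\medskip\noindent\textbf{Random order.}
Obtain $J$ by adding $m$ copies of $\delta_0$ to $I$. Draw in advance a uniformly random subset $T=\{t_1<\dots<t_n\}$ of $[n+m]$. Put $X_k$ in position $t_k$ and zeros outside $T$, and start the blocks at positions $1,t_2,\ldots,t_n$. A uniform ordering of $J$ amounts to three independent uniform choices: the set of positions of the original items, their order, and the order of the added items. This proves (i). If indices are revealed, the procedure forwards those of the original items and draws the order of the added items itself.

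Separation can fail only if $T$ contains two positions at distance at most $\ell$. There are at most $(n+m)\ell$ such pairs in $[n+m]$, so the probability of failure is at most
\[
(n+m)\ell\cdot\frac{n(n-1)}{(n+m)(n+m-1)}\le\frac{n^2\ell}{m}\;.
\]

\medskip\noindent\textbf{IID random variables.}
Let $I$ consist of $n$ copies of $F$. The function $G=F^{1/m}$ is a distribution function on $[0,\infty)$, with finite mean because $G\ge F$. Let $J$ consist of $nm$ copies of $G$. If $Z$ is a vector of $m$ independent samples of $G$, then $\max Z$ has distribution $G^m=F$. On observing $X_k$, draw block $k$, with fresh randomness, from the regular conditional distribution of $Z$ given $\max Z=X_k$. Since the $X_k$ are independent and distributed as $\max Z$, the blocks are independent copies of $Z$. This proves (i).

For $k\ge2$, consider the $\ell+m$ IID values formed by block $k$ and the $\ell$ values before it. The position of their maximum, with ties broken uniformly at random, is uniform. If separation fails at block $k$, this position is among the first $\ell$, which has probability $\ell/(\ell+m)$. A union bound over $k$ proves (ii).
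\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Fix $\ell\ge1$ and apply Lemma~\ref{lem:stretch} with $m=\ell^3$. Recall that we may assume that $\ALG$ stops no later than the last observation. Define an online algorithm $\A$ for $I$ as follows. It starts $\ALG$ on the instance $J$. At step $k$, it generates block $k$, shows its values to $\ALG$ one by one, and stops if $\ALG$ stops within this block.

In this coupling, $\OPT(J)=\OPT(I)=\Xmax$ almost surely. Let $B$ be the event that the blocks are not $\ell$-separated, so that $\Pr(B)\le n^2/\ell^2$. Outside $B$, we apply Lemma~\ref{lem:blocks} at the position where $\ALG$ stops. On $B$, we bound its reward by $\Xmax\le\ell+(\Xmax-\ell)_+$. Thus, almost surely,
\[
\ALG^\D(J)\le\A^{D_\infty}(I)+\ell\,\indic{B}+R_\ell\;,
\qquad\text{where}\quad
R_\ell=(\Xmax-\ell)_++\sum_{i=1}^n(D_\ell-D_\infty)(X_i)\;.
\]
Taking expectations yields
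\[
\CR^\D(\ALG)\,\E[\OPT(I)]\le\E[\ALG^\D(J)]\le V^{D_\infty}(I)+\frac{n^2}{\ell}+\E[R_\ell]\;.
\]
As $\ell\to\infty$, the variable $R_\ell$ tends to $0$ pointwise, and $0\le R_\ell\le(n+1)\Xmax$. By dominated convergence, $\E[R_\ell]\to0$, and the theorem follows.
\end{proof}

\section{From the $D_\infty$-prophet to the $\gamma_\D$-prophet inequality}\label{app:gamma}

\subsection{Proof of Lemma \ref{lem:scale}}

\begin{proof}
Let $\eps>0$. Choose $s>0$ with $D_\infty(s)\le(\gamma+\eps)s$, and set $r=s/c$. We always have $D_\infty(rx)\le rx$, and for $x\le c$ we also have $D_\infty(rx)\le D_\infty(s)\le r(\gamma+\eps)c$. Therefore
\[
D_\infty(rx)\le r\big(H_c(x)+\eps c\big)\qquad\text{for all }x\ge0\;.
\]
Let $rI$ be the instance obtained by multiplying all the values by $r$. A stopping rule for $rI$ is also a stopping rule for $I$, so $V^{D_\infty}(rI)\le r(V^{H_c}(I)+\eps c)$. By \eqref{eq:best},
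\[
\CR_*^{D_\infty}\le\frac{V^{D_\infty}(rI)}{\E[\OPT(rI)]}\le\frac{V^{H_c}(I)+\eps c}{\E[\OPT(I)]}\;,
\]
and we let $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:zero}}

\begin{proof}
For $\gamma=0$, we have $H_c(x)=x\indic{x>c}$, hence $V^{H_c}(I)\le V^0(I)+\E[\Xmax\indic{\Xmax>c}]$. Letting $c\to\infty$ in Lemma~\ref{lem:scale} gives $\CR_*^{D_\infty}\le V^0(I)/\E[\OPT(I)]$. By \eqref{eq:best}, the infimum of the right-hand side over $I$ is $\sup_\A\CR^0(\A)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:three}}

\begin{proof}
No reward on $I$ exceeds $b$, so forcing an algorithm to stop as soon as it sees $b$ cannot lower its reward. Such an algorithm rejects only the values $0$ and $a$, on which $H_a(x)=\gamma x$. Hence $V^{H_a}(I)\le V^\gamma(I)$, and we apply Lemma~\ref{lem:scale} with $c=a$.
\end{proof}

\section{The $\gamma$-prophet inequality in adversarial order}\label{app:adv}

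\begin{proof}[Proof of Theorem \ref{thm:adv}]
Let $\gamma=\gamma_\D$. If $\gamma=1$, an infinite threshold collects $\Xmax$ at the end. We now assume $\gamma<1$.

\medskip\noindent\textbf{Upper bound.}
Let $a=1/(1-\gamma)$ and $0<\eps<1-\gamma$. Take $X_1=a$, and let $X_2$ equal $1/\eps$ with probability $\eps$ and $0$ otherwise. Under the decay $x\mapsto\gamma x$, stopping at once earns $a$, and continuing earns at most $1+\gamma a=a$ in expectation. The prophet earns $1+(1-\eps)a$. Corollary~\ref{cor:main} and Proposition~\ref{prop:three} give, as $\eps\to0$,
\[
\CR_*^\D\le\frac a{1+a}=\frac1{2-\gamma}\;.
\]

\medskip\noindent\textbf{Lower bound.}
Let $p=1/(2-\gamma)$, and choose $\theta$ with $\Pr(\Xmax<\theta)\le p\le\Pr(\Xmax\le\theta)$. Call an item eligible if its value exceeds $\theta$, or if it equals $\theta$ and an independent coin shows heads. By continuity, we can set the bias of the coins so that the event $\mathcal N$ that no item is eligible has probability $p$. The algorithm stops at the first eligible item, and at $\tau=n+1$ if there is none.

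Let $W=\min\{\Xmax,\theta\}$. On $\mathcal N$, the reward is at least $\gamma\Xmax=\gamma W$. Outside $\mathcal N$, we have $W=\theta$, and the reward is at least $X_\tau=W+(X_\tau-\theta)_+$. As $X_i\le\theta$ for $i<\tau$, in both cases
\[
\ALG^\D(I)\ge W-(1-\gamma)W\indic{\mathcal N}+\sum_{i=1}^n(X_i-\theta)_+\indic{\tau\ge i}\;.
\]
Since $\theta\ge\E[W]$, we have $\E[W\indic{\mathcal N}]=\E[W]-(1-p)\theta\le p\,\E[W]$. Moreover, the event $\{\tau\ge i\}$ contains $\mathcal N$ and is independent of $X_i$. Using $1-(1-\gamma)p=p$, we conclude that
\[
\E[\ALG^\D(I)]\ge p\,\E[W]+p\sum_{i=1}^n\E[(X_i-\theta)_+]\ge p\,\E[\Xmax]\;.\qedhere
\]
\end{proof}

\end{document}
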